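\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tautR}{\mathcal R}
\newcommand{\shfO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Alt}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title[McKay correspondence and the determinant of a complex]
{McKay correspondence in dimension three and the determinant of a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite subgroup of $\SL_3(\C)$ and $X$ its $G$-Hilbert scheme. For abelian $G$, Ito and Nakajima showed that the tautological bundles form a basis of the Grothendieck group of $X$, and they identified the dual basis. Bridgeland, King and Reid treated arbitrary $G$ by means of the intersection theorem of commutative algebra. We give a short proof for arbitrary $G$ which needs neither that theorem nor any division into cases. The determinant of the Koszul complex of Ito and Nakajima is a nonzero constant, and this fact alone yields both the smoothness of the main component of $X$ and the resolution of its diagonal.
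\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G\subset\SL_n(\C)$ be a finite group, $Q=\C^n$ its defining representation, and $A=\C[x_1,\dots,x_n]$ the ring of functions on $Q$. The $G$-Hilbert scheme $X$ is the fine moduli scheme of $G$-invariant ideals $I\subset A$ for which $A/I$ is the regular representation. It comes with the Hilbert-Chow morphism $\pi\colon X\to\C^n/G$ and with a vector bundle $\tautR$ whose fiber at $I$ is $A/I$. If $\rho_0,\dots,\rho_r$ are the irreducible representations of $G$, the \emph{tautological bundles} $\tautR_k$ are defined by $\tautR=\bigoplus_k\tautR_k\otimes\rho_k$.

The action of the coordinates on $\tautR$ makes $\Alt{\bullet}Q\otimes\tautR$ a complex. Applying $\Hom_G(\rho_k,-)$ and transposing, one obtains a complex
\begin{equation}\label{eq:Sk}
S_k\colon\ \tautR_k^\vee\longrightarrow\bigoplus_l a^{(n-1)}_{kl}\tautR_l^\vee
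\longrightarrow\cdots\longrightarrow\bigoplus_l a^{(1)}_{kl}\tautR_l^\vee
\longrightarrow\tautR_k^\vee
\end{equation}
with last term in degree $0$. Here $a^{(i)}_{kl}$ is the multiplicity of $\rho_k$ in $\Alt{i}Q\otimes\rho_l$. In the formulation of Ito-Nakajima~\cite{IN}, the McKay correspondence asserts that $\{\tautR_k\}$ and $\{S_k\}$ are dual bases of the Grothendieck group $K(X)$ and of its analogue $K^c(X)$ with supports in $\pi^{-1}(0)$.

For $n=2$ the basis $\{\tautR_k\}$ goes back to Gonzalez-Sprinberg and Verdier~\cite{GV}; see also \cite{KV}. For $n=3$, Ito and Nakajima derived the correspondence from the hypothesis
\begin{equation}\label{eq:cond}
\dim\Hom_A(J,A/I)^G=
\begin{cases}3&\text{if $I=J$,}\\ 1&\text{if $I\ne J$,}\end{cases}
\qquad(I,J\in X),
\end{equation}
which makes a certain Koszul complex a resolution of the diagonal of $X\times X$. They verified \eqref{eq:cond} for abelian $G$ by classifying pairs of monomial ideals. This extended Nakamura's proof of smoothness~\cite{Na}, which was later simplified by Craw-Reid~\cite{CR}.

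The general case was settled by Bridgeland-King-Reid~\cite{BKR}. Following Bridgeland-Maciocia~\cite{BM}, they use the intersection theorem twice. Its usual form deals with $I\neq J$. A refinement, proved in \cite{BI} with big Cohen-Macaulay modules, gives the smoothness. Van den Bergh's extension~\cite{VdB} proceeds in the same way.

In this paper we prove \eqref{eq:cond} and the correspondence for every finite $G\subset\SL_3(\C)$ (Theorem~\ref{thm:main}), replacing both uses of the intersection theorem by one observation. Fix $I$ and let $J$ move in the component $Y$ of $X$ containing the free orbits. The Koszul complex for the pair $(J,I)$ has a determinant, which is a rational function of $J$. Pulled back to $\C^3$, it has no zeros or poles in codimension one, so \emph{it is a nonzero constant}. Near a point $J\ne I$ the complex reduces to a square matrix vanishing at $J$. Its determinant is a unit, so the matrix is empty. Near $J=I$ the complex reduces to
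\[
\shfO\xrightarrow{\ u\ }\shfO^m\xrightarrow{\ w\ }\shfO^m\xrightarrow{\ v\ }\shfO,
\]
where $w$ vanishes at $I$, and the entries of either $u$ or $v$ generate the maximal ideal $\mm$. The determinant is now an $(m-1)$-minor of $w$ divided by $u_iv_j$. Hence $\mm^2\subset\mm^{m-1}$, so $m\le 3$ and $I$ is a smooth point.

As far as we know, this use of the determinant is new. The surrounding ideas are not. The complex is that of \cite{IN}, which generalizes one of Kronheimer-Nakajima~\cite{KN}. From \cite{BM,BKR} we take the plan of working on $Y$ first and the use of the universal property in Lemma~\ref{lem:ends}. The passage from the diagonal to $K$-theory goes through the derived equivalence of \cite{BKR}. We prove it by a direct form of Bridgeland's splitting argument~\cite{Br}, with no spanning classes, Kodaira-Spencer map or duality theory on $Y$. Note that \cite{BKR} also covers global quotients and some cases of higher dimension, which we do not consider.

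The plan is as follows. In \S\ref{sec:koszul} we introduce the Koszul complex and describe it locally. In \S\ref{sec:det} we show that its determinant is constant, and in \S\ref{sec:diag} we deduce the smoothness and the resolution of the diagonal. The main theorem is stated and proved in \S\ref{sec:McKay}. In \S\ref{sec:2d} we treat $n=2$.

\section{The Hilbert scheme and its Koszul complex}\label{sec:koszul}

In this section $n$ is arbitrary. Points of schemes are always closed points.

Let $U\subset\C^n$ be the open set where $G$ acts freely. Its complement has codimension at least $2$, because an element of finite order in $\SL_n(\C)$ fixing a hyperplane pointwise is trivial. Recall that $\pi$ is projective, and is an isomorphism over $U/G$. Let $Y$ be the closure of $\pi^{-1}(U/G)$, with its reduced structure. It is an irreducible variety of dimension $n$. We assume nothing about the singularities or the other components of $X$.

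By a \emph{$G$-$A$-module} we mean an $A$-module with a compatible $G$-action. Examples are $A/I$, $A\otimes\rho_k$, and $\rho_k$ with all $x_\alpha$ acting as zero. For two such modules $M$, $N$ with $\dim M<\infty$, define a complex $F(M,N)$ in homological degrees $n,\dots,0$ by
\begin{gather*}
F_i(M,N)=\bigl(\Alt{n-i}Q\otimes\Hom_\C(M,N)\bigr)^G,\\
d(\omega\otimes\eta)=\sum_\alpha(e_\alpha\wedge\omega)\otimes(x_\alpha\eta-\eta x_\alpha),
\end{gather*}
where $\{e_\alpha\}$ is the basis of $Q$ dual to $\{x_\alpha\}$. The same formulas apply to families of modules such as $\tautR$. We use three properties, ignoring the signs of differentials.

\begin{enumerate}
\item[(K1)] $H_i(F(M,N))=\Ext_A^{n-i}(M,N)^G$, as one sees from the Koszul resolution $A\otimes\Alt{\bullet}Q^\vee\otimes M$ of $M$. In particular, $F(M,N)$ is exact if $M$ and $N$ have disjoint supports.
\item[(K2)] If also $\dim N<\infty$, the wedge product and the trace identify the transpose of $F_\bullet(M,N)$ with $F_{n-\bullet}(N,M)$. This uses the triviality of $\Alt{n}Q$.
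\item[(K3)] $F(M,N)$ represents $(M^\vee\otimes_A^{\mathbf L}N)^G$, where $M^\vee$ is the linear dual. This follows from the Koszul resolution of $N$ and $\Alt{i}Q^\vee\cong\Alt{n-i}Q$.
\end{enumerate}

\begin{Lemma}[cf.\ \protect{\cite[\S4]{IN}}]\label{lem:hom}
For $I,J\in X$, the groups $H_n$ and $H_0$ of $F(A/J,A/I)$ vanish if $I\ne J$. They are one-dimensional if $I=J$, and then $H_n$ consists of the scalars.
\end{Lemma}

\begin{proof}
An equivariant $A$-linear map $A/J\to A/I$ sends $1$ to an invariant element, hence to a constant. If this constant is nonzero, then $J\subset I$, and $J=I$ since the colengths agree. This proves the claim for $H_n$, and (K2) gives it for $H_0$.
\end{proof}

Consider a bounded complex of finite free modules over a local ring $(\shfO,\mm)$. Splitting off invertible matrix entries one at a time, we write it as the direct sum of a split exact complex and a \emph{minimal part}, whose differentials have entries in $\mm$. The ranks of the minimal part are the dimensions of the homology groups of the complex reduced modulo $\mm$.

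We apply this to the complex of vector bundles $F(\tautR,A/I)$ on $X$, whose fiber at $J$ is $F(A/J,A/I)$. At $J=I$ the minimal part has rank one in degrees $n$ and $0$. Thus its first differential is a column $u$, and its last is a row $v$.

\begin{Lemma}\label{lem:ends}
The entries of $u$ generate the maximal ideal $\mm$ of $\shfO_{X,I}$, and so do the entries of $v$.
\end{Lemma}

\begin{proof}
Let $T$ be the quotient of $\shfO_{X,I}$ by the entries of $u$. Over $T$, the generator of the minimal part in degree $n$ is a cycle, that is, an equivariant $A\otimes T$-linear map
\[
\eta\colon\tautR|_{\Spec T}\longrightarrow(A/I)\otimes T.
\]
Modulo $\mm$ it is nonzero, hence invertible by Lemma~\ref{lem:hom}. Since both sides are free over $T$, the map $\eta$ is an isomorphism, and they have the same annihilator in $A\otimes T$. So the family of ideals given by $\Spec T\to X$ is the constant family $I\otimes T$. By the universal property of $X$, the surjection $\shfO_{X,I}\to T$ factors through $\shfO_{X,I}/\mm$. This proves the claim for $u$.

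By (K2), the transpose of $v$ is the first differential in the minimal part of $F(A/I,\tautR)$. The same argument applies, with $\eta$ going in the opposite direction.
\end{proof}

\section{The determinant}\label{sec:det}

From here until \S\ref{sec:2d} we take $n=3$.

We first recall Cayley's determinant of a complex (see \cite[Appendix~A]{GKZ}). Let $0\to V_3\to V_2\to V_1\to V_0\to0$ be an exact complex of finite-dimensional vector spaces over a field, each with a given basis. Choose a list $b_i$ of vectors in $V_i$ such that $db_i$ is a basis of $dV_i$. Then $(db_{i+1},b_i)$ is a basis of $V_i$. Let $D_i$ be its determinant with respect to the given basis, and put
\[
\tau(V)=\frac{D_1D_3}{D_0D_2}.
\]
This is independent of the choices. Indeed, adding elements of $\Ker d$ to $b_i$ changes nothing, and transforming $b_i$ by a matrix $g$ multiplies both $D_i$ and $D_{i-1}$ by $\det g$. The definition also shows the following.

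\begin{enumerate}
\item[(D1)] Changing the given bases by matrices $g_i$ multiplies $\tau$ by $\prod_i(\det g_i)^{(-1)^i}$.
\item[(D2)] Up to sign, $\tau$ is multiplicative in direct sums.
\item[(D3)] If $V$ and its bases come from an exact complex of free modules over a local domain, then $\tau(V)$ is a unit of that domain. (Such a complex splits, so we can choose the $b_i$ to make every $D_i$ a unit.)
\end{enumerate}
For a complex of free modules over a domain, the determinant is taken over the field of fractions, provided the complex is exact there.

\begin{Proposition}\label{prop:unit}
Let $I\in X$ and $J\in Y$. The minimal part of $F(\tautR,A/I)$ over $\shfO_{Y,J}$ is exact over the function field $\C(Y)$, and its determinant with respect to any $\shfO_{Y,J}$-bases is a unit of $\shfO_{Y,J}$.
\end{Proposition}

\begin{proof}
Since $A/I$ is the regular representation, $\Alt{3-i}Q\otimes A/I$ is a sum of $\binom3i$ copies of $\C[G]$. Moreover $\Hom_G(\tautR,\C[G])=\tautR^\vee$. So we can write $F(\tautR,A/I)$ globally on $Y$ as
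\begin{equation}\label{eq:shape}
\tautR^\vee\longrightarrow(\tautR^\vee)^{\oplus3}\longrightarrow(\tautR^\vee)^{\oplus3}\longrightarrow\tautR^\vee.
\end{equation}
Let $U'$ be obtained from $U$ by removing the support of $A/I$, which is a finite $G$-invariant set. By (K1), the complex \eqref{eq:shape} is exact on the open subset $U'/G$ of $Y$, hence over $\C(Y)$.

A basis of $\tautR^\vee$ over $\C(Y)$ gives bases of all four terms, and so a determinant $\tau\in\C(Y)^*$. By (D1) and $1-3+3-1=0$, the function $\tau$ does not depend on this basis. Near any point, therefore, we may compute it with a local frame of $\tautR^\vee$.

By (D3), $\tau$ is regular and nowhere zero on $U'/G$. Its pull-back to $\C^3$ is then a rational function with no zeros or poles on $U'$. As $\C^3\setminus U'$ contains no hypersurface, $\tau$ is a nonzero constant.

Finally, compute $\tau$ with a frame at $J$. By (D1)--(D3), changing the bases over $\shfO_{Y,J}$ and discarding a split exact summand only multiply it by a unit.
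\end{proof}

\section{Smoothness and the resolution of the diagonal}\label{sec:diag}

We now read off the consequences of Proposition~\ref{prop:unit}. Write $\shfO_I$ for the skyscraper sheaf at $I$.

\begin{Theorem}\label{thm:smooth}
Let $I\in X$.

\textup{(1)} For every $J\in Y$ other than $I$, the complex $F(A/J,A/I)$ is exact.

\textup{(2)} If $I\in Y$, then $\dim\Ext^1_A(A/I,A/I)^G=3$, and $\shfO_{X,I}=\shfO_{Y,I}$ is regular. Moreover $F(\tautR,A/I)|_Y$ is a resolution of $\shfO_I$.
\end{Theorem}

\begin{proof}
By \eqref{eq:shape}, the complex $F(A/J,A/I)$ has Euler characteristic zero. By Lemma~\ref{lem:hom}, its groups $H_1$ and $H_2$ therefore have the same dimension $m$. Let $(\shfO,\mm)$ be the local ring of $Y$ at $J$.

(1) The minimal part over $\shfO$ is a single map $w\colon\shfO^m\to\shfO^m$ with entries in $\mm$. Proposition~\ref{prop:unit} says that $\det w$ is a unit. Hence $m=0$.

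(2) Take $J=I$. Restricting the minimal part from $X$ to $Y$, we get
\begin{equation}\label{eq:min}
\shfO\xrightarrow{\ u\ }\shfO^m\xrightarrow{\ w\ }\shfO^m\xrightarrow{\ v\ }\shfO.
\end{equation}
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\shfO^m$, and suppose $u_i\neq0$ and $v_j\ne0$. We may compute the determinant of \eqref{eq:min} with $b_3=(1)$, $b_2=(\varepsilon_k)_{k\ne i}$ and $b_1=(\varepsilon_j)$. The result is
\begin{equation}\label{eq:minor}
\pm\frac{W_{ji}}{u_iv_j},
\end{equation}
where $W_{ji}$ is the minor of $w$ omitting row $j$ and column $i$. This is a unit by Proposition~\ref{prop:unit}, and $W_{ji}\in\mm^{m-1}$. Thus $u_iv_j\in\mm^{m-1}$, and this also holds when $u_i$ or $v_j$ is zero. By Lemma~\ref{lem:ends} we obtain
\[
\mm^2\subset\mm^{m-1}.
\]
If $m\ge4$, Nakayama's lemma gives $\mm^2=0$, which is impossible as $\dim\shfO=3$. So $m\le3$.

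By Lemma~\ref{lem:ends} again, the maximal ideal of $\shfO_{X,I}$ has $m$ generators. Hence
\[
3=\dim\shfO_{Y,I}\le\dim\shfO_{X,I}\le m\le3.
\]
It follows that $m=3$ and that $\shfO_{X,I}$ is regular. In particular it is a domain, so it equals its quotient $\shfO_{Y,I}$ of the same dimension.

It remains to find the homology of \eqref{eq:min}. It has finite length by (1), and $H_0=\shfO/\mm$. The other groups vanish by the acyclicity lemma~\cite{PS}, whose proof here is as follows. If $i>0$ were the largest index with $H_i\ne0$, the cokernel of $d_{i+1}$ would have projective dimension less than $3$. It would then have positive depth by the Auslander-Buchsbaum formula, and could not contain $H_i$.
\end{proof}

For complexes already known to be resolutions, factorizations of minors like \eqref{eq:minor} are familiar from Buchsbaum-Eisenbud~\cite{BE}. Proposition~\ref{prop:unit} provides the factorization before anything is known about the depth of $\shfO$.

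Let $p_1,p_2\colon Y\times Y\to Y$ be the projections and $\Delta$ the diagonal. Put $F=F(p_1^*\tautR,p_2^*\tautR)$, and define $t\colon F_0\to\shfO_\Delta$ by $t(\eta)=\tr(\eta|_\Delta)$.

\begin{Corollary}\label{cor:diag}
The sequence
\[
0\longrightarrow F_3\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0\xrightarrow{\ t\ }\shfO_\Delta\longrightarrow0
\]
is exact, and the canonical bundle $K_Y$ is trivial.
\end{Corollary}

\begin{proof}
Commutators have trace zero and the identity does not. So the sequence is a complex and $t$ is onto. Its restriction to $Y\times\{I\}$ is exact by Theorem~\ref{thm:smooth}(2), since a surjection $\shfO_I\to\shfO_I$ is bijective. All its terms are flat over the second factor, so it is exact by Nakayama's lemma.

The cokernel of the transpose of $F_3\to F_2$ is therefore $\mathcal Ext^3(\shfO_\Delta,\shfO_{Y\times Y})$. This is the determinant of the normal bundle of $\Delta$, namely $K_Y^{-1}$. By (K2), the transpose of $F$ is $F$ with the two factors interchanged, so the same cokernel is $\shfO_\Delta$.
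\end{proof}

\section{The correspondence in $K$-theory}\label{sec:McKay}

Let $K(X)$ be the Grothendieck group of coherent sheaves on $X$, and $K^c(X)$ that of bounded complexes of vector bundles exact off $\pi^{-1}(0)$. When $X$ is nonsingular, $K(X)$ is also the Grothendieck group of vector bundles, and taking homology identifies $K^c(X)$ with the Grothendieck group of coherent sheaves supported on $\pi^{-1}(0)$ (see \cite{BFM}). The two groups are paired by $\langle E,S\rangle=\chi(X,E\otimes S)$.

We also recall the Thom isomorphism~\cite[\S5.4]{CG}: the map $\rho\mapsto A\otimes\rho$ identifies the representation ring $R(G)$ with the Grothendieck group of finitely generated $G$-$A$-modules.

\begin{Theorem}[\cite{IN} for abelian $G$, \cite{BKR} in general]\label{thm:main}
Let $G$ be any finite subgroup of $\SL_3(\C)$.

\textup{(1)} $X$ is nonsingular and irreducible, $K_X$ is trivial, and \eqref{eq:cond} holds.

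\textup{(2)} The map $\rho_k\mapsto\tautR_k$ is an isomorphism of groups $R(G)\to K(X)$.

\textup{(3)} Each $S_k$ is exact off $\pi^{-1}(0)$, and $\{S_k\}$ is a basis of $K^c(X)$ with $\langle\tautR_l,S_k\rangle=\delta_{kl}$.
\end{Theorem}

The intersection pairing $(\ ,\ )$ on $K^c(X)$ is obtained from $\langle\ ,\ \rangle$ by mapping the first argument to $K(X)$. By \eqref{eq:Sk}, the dual complex $S_k^\vee$ has class $\sum_l(a^{(2)}_{kl}-a^{(1)}_{kl})\tautR_l$ there. So we recover the formula of \cite{IN} relating intersections to tensor products.

\begin{Corollary}
$(S_k^\vee,S_l)=a^{(2)}_{kl}-a^{(1)}_{kl}$.
\end{Corollary}

We turn to the proof of the theorem. Let $D(Y)$ and $D_G(A)$ be the bounded derived categories of coherent sheaves on $Y$ and of finitely generated $G$-$A$-modules. By averaging over $G$, a $G$-$A$-module which is projective over $A$ is a projective object. By the syzygy theorem, every object of $D_G(A)$ is thus a bounded complex of direct summands of finite sums of the modules $A\otimes\rho_k$.

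\begin{Lemma}\label{lem:sym}
Let $M,N\in D_G(A)$. If $\Hom(N,M[j])=0$ for all $j$, then $\Hom(M,N[j])=0$ for all $j$.
\end{Lemma}

\begin{proof}
Choose a Noether normalization $P\subset A^G$. Then $A$ is a finite projective module over the polynomial ring $P$. Duality for a finite flat morphism of nonsingular varieties~\cite[III.8]{Ha} gives a canonical, hence $G$-equivariant, isomorphism $\Omega^3_A\cong\Hom_P(A,\Omega^3_P)$. As $G$ fixes $dx_1\wedge dx_2\wedge dx_3$, we get $A\cong\Hom_P(A,P)$ as $G$-$A$-modules.

Represent $M$ and $N$ by bounded complexes of finitely generated projectives, and put $C=\Hom^\bullet_A(N,M)$. Then
\[
\Hom_A^\bullet(M,N)^G\cong\Hom_A(C,A)^G\cong\Hom_P(C,P)^G\cong\Hom_P(C^G,P).
\]
By hypothesis $C^G$ is exact. It is a bounded complex of projective $P$-modules, so its dual is exact too.
\end{proof}

As in \cite{BKR,VdB}, we consider the functors
\begin{alignat*}{2}
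&\Phi\colon D(Y)\to D_G(A),&\qquad&\Phi(E)=\mathbf R\Gamma(Y,\tautR\otimes E),\\
&\Psi\colon D_G(A)\to D(Y),&&\Psi(M)=(\tautR^\vee\otimes_A^{\mathbf L}M)^G=F(\tautR,M).
\end{alignat*}
The cohomology of $\Phi(E)$ is finitely generated because $\pi$ is proper, and the last equality is (K3). By the tensor-Hom adjunction, $\Psi$ is left adjoint to $\Phi$. The counit $\Psi\Phi(E)\to E$ is induced by evaluating sections and contracting $\tautR^\vee$ with $\tautR$. Since $S_k$ is by definition the transpose of $F(\rho_k,\tautR)$, we have on $Y$
\begin{equation}\label{eq:values}
\Psi(A\otimes\rho_k)=\tautR_k^\vee,\qquad\Psi(\rho_k)=S_k.
\end{equation}

\begin{Proposition}\label{prop:equiv}
$\Phi$ and $\Psi$ are mutually inverse equivalences.
\end{Proposition}

\begin{proof}
Flat base change and the projection formula give
\[
\Psi\Phi(E)=F\bigl(\tautR,\mathbf R\Gamma(Y,\tautR\otimes E)\bigr)=\mathbf Rp_{1*}(F\otimes p_2^*E).
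\]
The contraction of $\tautR^\vee$ with $\tautR$ is the trace, so the counit is the map induced by $t\colon F\to\shfO_\Delta$. It is an isomorphism by Corollary~\ref{cor:diag}.

The objects on which the unit is an isomorphism are closed under shifts, cones and summands. So it suffices to treat $M=A\otimes\rho_k$. Complete the unit to a triangle
\[
N\longrightarrow M\longrightarrow\Phi\Psi(M)\longrightarrow N[1].
\]
Since the counit is invertible, $\Psi$ takes the unit to an isomorphism, and $\Psi(N)=0$. By adjunction, $\Hom(N,\Phi\Psi(M)[j])=0$ for all $j$. Lemma~\ref{lem:sym} shows that the last arrow of the triangle vanishes. Hence $N$ is a direct summand of $M$.

Thus $N$ is an equivariant vector bundle on $\C^3$, whose fiber at the origin is a subrepresentation of $\rho_k$. So $N$ is $0$ or $M$. As $\Psi(M)=\tautR_k^\vee\neq0$, we conclude that $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
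(1) If $I\in X\setminus Y$, then $\Psi(A/I)=0$ by Theorem~\ref{thm:smooth}(1), contrary to Proposition~\ref{prop:equiv}. By Theorem~\ref{thm:smooth}(2), the schemes $X$ and $Y$ therefore coincide and are nonsingular. Corollary~\ref{cor:diag} shows that $K_X$ is trivial.

For $I,J\in X$ there is an exact sequence
\[
0\to\Hom_A(A/J,A/I)^G\to\C\to\Hom_A(J,A/I)^G\to\Ext^1_A(A/J,A/I)^G\to0.
\]
By Lemma~\ref{lem:hom} and Theorem~\ref{thm:smooth}, the two outer terms have dimensions $1$ and $3$ if $I=J$, and vanish otherwise. This gives \eqref{eq:cond}.

(2) The equivalence $\Psi$ takes the basis $\{A\otimes\rho_k\}$ to $\{\tautR_k^\vee\}$, which is therefore a basis of $K(X)$. Dualizing vector bundles is an automorphism of $K(X)$, so $\{\tautR_k\}$ is a basis as well.

(3) The fiber of $S_k$ at $J$ is $F(A/J,\rho_k)$, which is exact for $\pi(J)\ne0$ by (K1). From \eqref{eq:values} and Proposition~\ref{prop:equiv} we get
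\[
\mathbf R\Gamma(X,\tautR_l\otimes S_k)=\Hom_G\bigl(\rho_l,\Phi\Psi(\rho_k)\bigr)=\Hom_G(\rho_l,\rho_k).
\]
Hence $\langle\tautR_l,S_k\rangle=\delta_{kl}$, and the $S_k$ are linearly independent.

Finally, let $E$ be a coherent sheaf supported on $\pi^{-1}(0)$. The $x_\alpha$ act nilpotently on $\tautR\otimes E$. So the cohomology modules of $\Phi(E)$ have finite length, with composition factors among the $\rho_k$. It follows that the class of $E\cong\Psi\Phi(E)$ in $K^c(X)$ is an integral combination of the classes $\Psi(\rho_k)=S_k$.
\end{proof}

\section{The case of dimension $2$}\label{sec:2d}

For $n=2$ no determinant is needed. The complex $F(A/J,A/I)$ has Euler characteristic zero, so Lemma~\ref{lem:hom} determines all its homology. It is exact for $I\ne J$, and the dimensions are $1,2,1$ for $I=J$. By Lemma~\ref{lem:ends}, the maximal ideal of $\shfO_{X,I}$ has two generators. The remainder of \S\ref{sec:diag} and \S\ref{sec:McKay} then applies with $2$ in place of $3$. In particular, Theorem~\ref{thm:main} holds for finite subgroups of $\SL_2(\C)$, with the value $2$ in the first line of \eqref{eq:cond}. The intersection pairing becomes $(S_k^\vee,S_l)=2\delta_{kl}-a^{(1)}_{kl}$.

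\end{document}
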